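# Integration by parts for Bessel bridges on the full Dirichlet space, and Bessel SPDEs in every dimension below 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the integration by parts formulae for Bessel bridges of dimension $\delta\in(0,3)$, with arbitrary boundary values, for every functional in the Sobolev space of the $L^2$-gradient. In particular they hold on $C^1_b(L^2(0,1))$ when $\delta\le1$, which answers a question of Elad Altman. We also find the optimal exponent in the underlying Taylor estimate. The main tool is a Poincaré inequality for Bessel bridges of every dimension $\delta>0$, uniform in the boundary values. As an application we construct stationary weak solutions of the Bessel SPDEs conjectured by Elad Altman and Zambotti, for every $\delta\in(0,3)$.

## 1. Introduction

Let $H=L^2(0,1)$. Let $C_b^1$ be the space of bounded $C^1$ functions on $H$ with bounded gradient. Fix $\delta>0$ and $a,a'\ge0$. Let $P$ be the law of the $\delta$-dimensional Bessel bridge $X$ from $a$ to $a'$ on $[0,1]$, with expectation $E$. Write the density of $X_r$ as $\sigma_r(b)b^{\delta-1}$, and set
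$$\Sigma_r(\Phi|b)=\sigma_r(b)\,E[\Phi\mid X_r=b],\qquad 0<r<1,\ b\ge0 .$$
The conditional law is the concatenation of two independent bridges.

For a function $f$ on $[0,\infty)$, possibly with values in a Banach space, put
$$\mathcal T^0_bf=f(b)-f(0),\qquad \mathcal T^2_bf=f(b)-f(0)-\tfrac12b^2f''(0).$$
With $\kappa=(\delta-1)(\delta-3)/4$, define
$$\mathcal R_\delta f=\begin{cases}\kappa\int_0^\infty b^{\delta-4}\,\mathcal T_b^0f\,db,&1<\delta<3,\\ -\tfrac14f''(0),&\delta=1,\\ \kappa\int_0^\infty b^{\delta-4}\,\mathcal T_b^2f\,db,&0<\delta<1.\end{cases}$$
The integration by parts formula is
$$E[\partial_h\Phi]+E[\langle h'',X\rangle\Phi]=-\int_0^1h(r)\,\mathcal R_\delta\Sigma_r(\Phi|\cdot)\,dr,\qquad h\in C_c^2(0,1).\tag{IbP}$$

### Previous results

The formulae for $\delta\ge3$ are due to Zambotti [5, 6]. Let $\mathscr S\subset C^1_b$ be the span of the functionals $\exp(-\langle\theta,X^2\rangle)$, with $\theta\ge0$ bounded and Borel. We use the following result of Elad Altman and Zambotti [2, Theorem 4.1] for $a=a'=0$, and of Elad Altman [3] in general.

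**Theorem 0.** *For $\delta\in(0,3)$ and $a,a'\ge0$, (IbP) holds for all $\Phi\in\mathscr S$.*

Linear functionals are treated in [4]. The widest classes known for (IbP) are those of [1], where $a=a'=0$:

- for $1<\delta<3$, all $\Phi\in C_b^1$;
- for $\delta=1$, all $\Phi(X)=\Psi(X^2)$ with $\Psi\in C^1_b(L^1(0,1))$;
- for $0<\delta<1$, the same functionals, provided that $D\Psi$ is Lipschitz.

Whether (IbP) holds on $C^1_b$ for $\delta\le1$ is left open in [1, Remark 5.2]. For $\delta=1$, Gaussian methods give formulae with a different, white-noise expression for the last term. See [7] for reflecting Brownian motion, with $C^1$ functionals, and [8] for the bridge.

The associated dynamics has been constructed for $\delta=1$ in [2] and for $\delta=2$ in [3]. Both constructions have zero boundary values, and the drift is a limit of mollified terms rather than a functional of local times. For the other $\delta\in(0,3)$, even closability of the Dirichlet form is left open in [2]. See [9] for a recent discussion.

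### New results

Let $\mathbb D$ be the completion of $C_b^1$ for the norm
$$\|\Phi\|_{\mathbb D}^2=E\Phi^2+E\|\nabla\Phi\|^2 .$$
In Section 4 we show that the gradient is closable for every $\delta>0$, so $\mathbb D\subset L^2(P)$. This space contains every Lipschitz function on $H$ and all three classes above.

**Theorem 1.** *Let $\delta\in(0,3)$ and $a,a'\ge0$.*

*(a) Each $\Sigma_r(\cdot|b)$ extends continuously from $C_b^1$ to $\mathbb D$. Let $\Phi\in\mathbb D$. For almost every $r$, the function $\Sigma_r(\Phi|\cdot)$ is $C^1$ on $[0,\infty)$ with derivative $0$ at $0$, and it is $C^2$ if $\delta<2$.*

*(b) For each compact interval $K\subset(0,1)$ there is $C$ such that, for $\Phi\in\mathbb D$ and $0<b\le1$,*
$$\|\mathcal T_b^2\Sigma_r(\Phi|\cdot)\|_{L^2(K,dr)}\le C\,b^{3-\delta/2}\,\|\Phi\|_{\mathbb D}\qquad(\delta<2),$$
$$\|\mathcal T_b^0\Sigma_r(\Phi|\cdot)\|_{L^2(K,dr)}\le C\|\Phi\|_{\mathbb D}\times\begin{cases}b^2,&\delta<2,\\ b^2\log(e/b),&\delta=2,\\ b^{3-\delta/2},&\delta>2.\end{cases}$$

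*(c) (IbP) holds for every $\Phi\in\mathbb D$, and its integrals converge absolutely.*

The exponent $3-\delta/2$ is optimal. The second-order expansion can fail at a prescribed $r$, even for $\Phi\in C_b^1$ (Proposition 8). So the pointwise estimates asked about in [1, Remark 4.10] are false on $C^1_b$, although (IbP) is true there.

Theorem 1 rests on the following inequality.

**Theorem 2.** *For every $\delta>0$ there is $C_\delta$ such that every $\delta$-dimensional Bessel bridge on $[0,T]$, whatever its end values, satisfies*
$$\operatorname{Var}F\le C_\delta T^2\,E\|\nabla F\|^2_{L^2(0,T)},\qquad F\in C_b^1(L^2(0,T)).$$

For $\delta\ge3$ this is known from log-concavity. For integer $\delta$ with one end value zero it follows from the Gaussian case. I know of no earlier proof in the remaining cases.

For the dynamics, let $\mathbb B_T=L^2(\Omega;C[0,T])$, where $T<\infty$ is arbitrary.

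**Theorem 3.** *Let $\delta\in(0,3)$ and $a,a'\ge0$. The form $\mathcal E(F,G)=\frac12E\langle\nabla F,\nabla G\rangle$ on $\mathbb D$ is the Dirichlet form of a conservative $P$-reversible diffusion $u$ on $H_+=\{x\in H:x\ge0\}$. Its spectral gap is at least $1/(2C_\delta)$. When $u_0$ has law $P$, the following hold.*

*(a) For every $r\in(0,1)$ there are nondecreasing local times $\ell^b_{\cdot,r}\in\mathbb B_T$, continuous in $b\ge0$ as elements of $\mathbb B_T$, such that*
$$\int_0^t\varphi(u_s(r))\,ds=\int_0^\infty\varphi(b)\,\ell^b_{t,r}\,b^{\delta-1}db$$
*for every bounded Borel $\varphi$ with compact support.*

*(b) For $h\in C^2_c(0,1)$, set $L^b_t(h)=\int h(r)\ell^b_{t,r}\,dr$. The map $b\mapsto L^b(h)\in\mathbb B_T$ is $C^1$ with derivative $0$ at $0$, and it is $C^2$ if $\delta<2$.*

*(c) There is a cylindrical Wiener process $W$ on $H$ such that, for every such $h$, almost surely for all $t$,*
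$$\langle h,u_t-u_0\rangle=\frac12\int_0^t\langle h'',u_s\rangle\,ds+\frac12\,\mathcal R_\delta L_t^{\cdot}(h)+W_t(h).$$
*Integrals of local times are Bochner integrals in $\mathbb B_T$.*

Part (c) is the Bessel SPDE conjectured in [2, 3], tested against $h$. We do not claim uniqueness of solutions.

## 2. Preliminaries on Bessel bridges

Let $\nu=\delta/2-1>-1$ be the index. In Sections 2 and 3, constants depend only on the indices involved unless stated otherwise.

For $\lambda>-1$ put $i_\lambda(z)=z^{-\lambda}I_\lambda(z)$. This is an entire power series in $z^2$ with positive coefficients. Put $\rho_\lambda=i_\lambda'/i_\lambda=I_{\lambda+1}/I_\lambda$. The expansion $I_\lambda(z)=e^z(2\pi z)^{-1/2}(1+O(1/z))$ gives
$$\rho_\lambda(z)\ge0,\qquad |z\rho_\lambda(z)-z|\le C\qquad(z\ge0).\tag{2.1}$$

We use the following standard facts [10, Chapter XI]. Bessel bridges are Markov, satisfy Brownian scaling, and remain Bessel bridges under time reversal. The transition density with respect to $y^{\delta-1}dy$ is
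$$p_t(x,y)=t^{-\delta/2}e^{-(x^2+y^2)/2t}\,i_\nu(xy/t).\tag{2.2}$$
Let $x,y>0$. Let $P^{(\lambda)}$ be the Bessel bridge of index $\lambda$ from $x$ to $y$ on $[0,T]$, and let $P^{\rm Br}$ be the Brownian bridge with the same data. On the event $\{\min X>0\}$, Girsanov's theorem gives
$$dP^{(\lambda)}=\frac{c_T(x,y)}{I_\lambda(xy/T)}\exp\Big(-\frac{\lambda^2-1/4}{2}\int_0^TX_t^{-2}dt\Big)\,dP^{\rm Br},\tag{2.3}$$
where $c_T$ does not depend on $\lambda$. This event has full $P^{(\lambda)}$-measure if $\lambda\ge0$.

For $\lambda\ge1/2$ the density in (2.3), extended by zero, is log-concave. The Brascamp–Lieb inequality [11, 12] therefore gives
$$\operatorname{Var}_{P^{(\lambda)}}F\le \pi^{-2}T^2\,E^{(\lambda)}\|\nabla F\|^2\qquad(\lambda\ge1/2).\tag{2.4}$$

**Lemma 4.** *Let $\lambda,\lambda'>-1$, $A,B\ge0$ and $\sigma>0$. Let $Y>0$ have density*
$$p(y)\propto y^{\lambda+\lambda'+1}\,i_\lambda(Ay)\,i_{\lambda'}(By)\,e^{-y^2/2\sigma^2}.$$
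*Then, with $C$ depending only on $\lambda,\lambda'$, and for bounded $g\in C^1(0,\infty)$,*
$$\operatorname{Var}g(Y)\le C\,E[(\sigma\wedge Y)^2g'(Y)^2],\qquad p(y)\le \frac{C}{\sigma\wedge y},$$
$$\operatorname{Var}Y\le C\sigma^2,\qquad EY^2\le \sigma^4(A+B)^2+C\sigma^2 .$$

*Proof.* By scaling take $\sigma=1$. Put $M=A+B$ and $s=\lambda+\lambda'+2>0$. Then
$$U(y):=\frac{(yp)'}{p}=s+Ay\rho_\lambda(Ay)+By\rho_{\lambda'}(By)-y^2 .$$
By (2.1), $U\ge s-y^2$ and $|U-y(M-y)|\le C$. Since $EU(Y)=0$, we get $EY^2\le M\,EY+C$. This gives the bound on $EY^2$.

Let $\xi=y+\log y$ and $w=dy/d\xi=y/(1+y)$. The density of $\xi(Y)$ is $q=wp$, and
$$D:=\frac{d\log q}{d\xi}=\frac{U}{1+y}-\frac{y}{(1+y)^2}.$$
Hence $|D-w(M-y)|\le C_1$. Also $D\ge s/2$ for $y\le\eta$, where $\eta\in(0,1]$ depends only on $s$. Set
$$R=(C_1+1)(1+1/\eta),\qquad y_-=\max(\eta,M-R),\qquad y_+=M+R .$$
Then:

- $D\ge\min(s/2,1)$ for $y\le y_-$;
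- $D\le-1$ for $y\ge y_+$;
- $|D|\le R+C_1$ on $[y_-,y_+]$, and the $\xi$-length of this interval lies between $1$ and $2R(1+1/\eta)$.

It follows that $q\le C$, which gives the bound on $p$. With $\xi_0=\xi(y_-)$, it also follows that
$$\int_\xi^\infty q\le Cq(\xi)\quad(\xi\ge\xi_0),\qquad \int_{-\infty}^\xi q\le Cq(\xi)\quad(\xi\le\xi_0).$$
For bounded $f\in C^1(\mathbb R)$ with $f(\xi_0)=0$, Fubini's theorem gives $\int f^2q\le2C\int|ff'|q$. Thus $\int f^2q\le4C^2\int f'^2q$. Returning to the variable $y$ proves the first inequality. The bound on $\operatorname{Var}Y$ follows by truncation. ∎

For a bridge from $x$ to $y$ on $[0,T]$, the lemma applies to $X_t$ with $\lambda=\lambda'=\nu$ and $\sigma^2=t(T-t)/T$. In this case $\sigma^2(A+B)\le x\vee y$. Since $i_\nu$ is increasing on $[0,\infty)$, we also have, for all $x,y\ge0$,
$$X_t\ \text{ stochastically dominates }\ \sigma\chi_\delta,\tag{2.5}$$
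where $\chi_\delta$ has density proportional to $z^{\delta-1}e^{-z^2/2}$ on $(0,\infty)$.

**Lemma 5.** *Let $\lambda>-1$, $x,z\ge0$, and $0\le s<t<T$ with $T-t\le2(t-s)$. Let $Q$ be the following law on paths from $x$ to $z$ on $[0,T]$. The variable $X_t$ has density proportional to*
$$y^{\lambda+\nu+1}\,i_\lambda\Big(\frac{xy}t\Big)\,i_\nu\Big(\frac{zy}{T-t}\Big)\exp\Big(-\frac{y^2}{2t}-\frac{y^2}{2(T-t)}\Big).$$
*Given $X_t$, the pieces on $[0,t]$ and $[t,T]$ are independent Bessel bridges of indices $\lambda$ and $\nu$. If $f$ is a bounded function of $X|_{[t,T]}$ and $\tilde f$ is a bounded function of $X|_{[0,s]}$, then*
$$\operatorname{Var}_Qf\le C\,E_Q(f-\tilde f)^2 .$$

*Proof.* The case $s=0$ is trivial, so let $s>0$ and $d=t-s$. Given $X_t=y$, the density of $X_s$ at $v$ is proportional to
$$v^{2\lambda+1}i_\lambda(xv/s)\,i_\lambda(yv/d)\,e^{-v^2/2s-v^2/2d}.$$
For bounded $\varphi$, let $g(y)=E_Q[\varphi(X_s)\mid X_t=y]$. Then
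$$g'(y)=\operatorname{Cov}\Big(\varphi(X_s),\ \frac{X_s}{d}\,\rho_\lambda\Big(\frac{yX_s}{d}\Big)\ \Big|\ X_t=y\Big).$$
By (2.1) the second entry is within $C/y$ of $X_s/d$. By Lemma 4, $\operatorname{Var}(X_s\mid X_t=y)\le Cd$. Therefore
$$g'(y)^2\le C(d^{-1}+y^{-2})\operatorname{Var}(\varphi(X_s)\mid X_t=y).$$
Apply Lemma 4 to $X_t$, for which $\sigma^2\le T-t\le2d$. We get
$$\operatorname{Var}g(X_t)\le C_2\,E_Q\operatorname{Var}(\varphi(X_s)\mid X_t).$$
Equivalently, $\operatorname{Var}g(X_t)\le\varrho^2\operatorname{Var}\varphi(X_s)$ with $\varrho^2=C_2/(1+C_2)<1$.

So the correlation between any function of $X_s$ and any function of $X_t$ is at most $\varrho$. By the Markov property the same holds for $\tilde f$ and $f$. Hence $\operatorname{Var}(f-\tilde f)\ge(1-\varrho^2)\operatorname{Var}f$. ∎

## 3. Proof of Theorem 2

By scaling take $T=1$. For an interval $J$, let $E_J$ be the conditional expectation given the path outside the interior of $J$. It is defined at every continuous nonnegative path, by resampling a bridge on $J$. For $F\in C_b^1$ put
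$$v(J)=E(F-E_JF)^2,\qquad e(J)=E\|\nabla F\|^2_{L^2(J)},\qquad e=e([0,1]).$$

We will bound $\operatorname{Var}F$ by a multiple of $e$ plus variances on short intervals. Intervals of length about $1/m$ will carry a coefficient $o(m^2)$, which is small enough to iterate. The scheme is in the spirit of canonical paths [13] and of recursive spectral gap estimates for spin systems [14].

Set
$$\mu=\max(|\nu|,\tfrac12),\qquad \gamma=\frac{\mu-\nu}2 .$$
Since $\nu>-1$, we have $0\le\gamma<1$.

### Step 1. A bound that depends on the starting value

Suppose $X_0=a>0$. Let $m\ge3$ and $t_j=j/m$. Put $J_0=[0,t_2]$, and $J_j=[t_{j-1},t_{j+2}]$ for $1\le j\le m-2$. We claim that
$$(a\wedge1)^{2\gamma}\operatorname{Var}F\le Cm^{1+\gamma}\Big(m\,e+\sum_{j=0}^{m-2}v(J_j)\Big).\tag{3.1}$$

The idea is to change the index from $\nu$ to $\mu$ one block at a time. Let $\mathcal G_j=\sigma(X_t:t\ge t_j)$. Let $Z_0=1$ and
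$$Z_j=\mathbf 1_{\{\min_{[0,t_j]}X>0\}}\exp\Big(-\frac{\mu^2-\nu^2}{2}\int_0^{t_j}X_t^{-2}dt\Big).$$
Then $1\ge Z_j\ge Z_{j+1}$. Let $Q_j$ be the probability measure proportional to $Z_jP$. By (2.3), for $1\le j\le m-2$,
$$E[Z_j\mid\mathcal G_j]=\frac{I_\mu}{I_\nu}\Big(\frac{aX_{t_j}}{t_j}\Big)\ge c\,(aX_{t_j}\wedge1)^{2\gamma}.\tag{3.2}$$
Also by (2.3), under $Q_j$ and given $\mathcal G_j$, the path on $[0,t_j]$ is a bridge of index $\mu$.

Apply (2.5) on $[0,t_{j+1}]$, where $\sigma^2\ge1/(2m)$. It gives $P(X_{t_j}\ge m^{-1/2}\mid\mathcal G_{j+1})\ge c$. Thus
$$E[Z_j\mid\mathcal G_{j+1}]\ge\beta:=c\,(a\wedge1)^{2\gamma}m^{-\gamma}.\tag{3.3}$$

For $0\le j\le m-2$ define
$$f_j=E_{Q_j}[F\mid\mathcal G_{j+2}],\qquad d_j=E[Z_j(F-f_j)^2].$$
By (3.3), $f_j$ is defined $P$-almost surely. We show that
$$d_j\le C\,(e+v(J_j)).\tag{3.4}$$
For $j=0$ we have $d_0=v(J_0)$. For $j\ge1$ put $f=E_{Q_j}[F\mid\mathcal G_j]$ and $\tilde f=E_{J_j}F$. By (2.4) and $Z_j\le1$,
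$$E[Z_j(F-f)^2]\le e,\qquad E[Z_j(F-\tilde f)^2]\le v(J_j).$$
Now condition $Q_j$ on $\mathcal G_{j+2}$. By the identity in (3.2), the conditional law is that of Lemma 5, with $\lambda=\mu$ and $(s,t,T)=(t_{j-1},t_j,t_{j+2})$. Under this conditioning, $f$ depends only on $X|_{[t,T]}$ and has mean $f_j$, while $\tilde f$ depends only on $X|_{[0,s]}$. Hence
$$E[Z_j(f-f_j)^2]\le C\,E[Z_j(f-\tilde f)^2]\le 2C(e+v(J_j)).$$
This proves (3.4).

For $0\le j\le m-3$, the difference $f_j-f_{j+1}$ is $\mathcal G_{j+2}$-measurable. By (3.3) and $Z_{j+1}\le Z_j$,
$$\beta\,E(f_j-f_{j+1})^2\le E[Z_{j+1}(f_j-f_{j+1})^2]\le2(d_j+d_{j+1}).$$
Finally, $f_{m-2}$ is constant. Telescoping and Cauchy–Schwarz give
$$\operatorname{Var}F\le m\Big(d_0+\sum_{j=0}^{m-3}E(f_j-f_{j+1})^2\Big)\le \frac{Cm}{\beta}\sum_{j=0}^{m-2}d_j .$$
With (3.4), this is (3.1).

### Step 2. Removing the dependence on the starting value

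Now let $a,a'\ge0$ be arbitrary. Put
$$A_1=[\tfrac13,1],\quad s_1=\tfrac13,\qquad A_2=[0,\tfrac23],\quad s_2=\tfrac23 .$$
We have $\operatorname{Var}F=v(A_2)+\operatorname{Var}E_{A_2}F$. Lemma 5, with $\lambda=\nu$, $f=E_{A_2}F$ and $\tilde f=E_{A_1}F$, gives
$$\operatorname{Var}F\le C_0\,(v(A_1)+v(A_2)).\tag{3.5}$$

Let $B_1,B_2\subset(0,1)$ be disjoint intervals centred at $s_1,s_2$, so short that $4C_0|B_i|^2\le1/4$. By (2.5) there is $\eta\in(0,1)$, depending only on $\delta$, such that
$$E_{B_i}\mathbf 1_{\{X_{s_i}<\eta\}}\le\frac1{8C_0}.$$
The event $\{X_{s_i}<\eta\}$ is determined by the path outside the interior of $A_i$. Therefore
$$E[(F-E_{A_i}F)^2;X_{s_i}<\eta]\le E[(F-EF)^2;X_{s_i}<\eta]\le2v(B_i)+\frac{\operatorname{Var}F}{4C_0}.$$
The last step uses $F-EF=(F-E_{B_i}F)+(E_{B_i}F-EF)$.

On $\{X_{s_i}\ge\eta\}$, apply (3.1), rescaled, to the conditional bridge on $A_i$. For $i=2$, reverse time first. Inserting both bounds in (3.5) gives
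$$\operatorname{Var}F\le4C_0\big(v(B_1)+v(B_2)\big)+Cm^{1+\gamma}\Big(m\,e+\sum_{J\in\mathcal J_m}v(J)\Big).\tag{3.6}$$
Here $\mathcal J_m$ is a deterministic finite family of intervals of length at most $2/m$. Almost every point lies in at most six of them.

### Step 3. Iteration

Put $q(J)=v(J)/|J|^2$. Written in terms of $q$, (3.6) gives each $J\in\mathcal J_m$ a coefficient at most $4Cm^{\gamma-1}$. Since $\gamma<1$, we can fix $m$ so that this is at most $1/24$. The coefficient of $q(B_i)$ is at most $1/4$.

The constants in (3.6) do not depend on the end values. So we may apply it, rescaled, to the conditional bridge on any interval $I$, and take expectations. We obtain
$$q(I)\le C_3\,e(I)+\sum_{J}\theta_{I,J}\,q(J),\qquad \sum_J\theta_{I,J}\mathbf 1_J\le\tfrac12\mathbf 1_I\ \text{ a.e.},\tag{3.7}$$
where the sums are finite and $\theta_{I,J}\ge0$.

Suppose first that $F$ is also $L$-Lipschitz for the $L^1$ norm. By Lemma 4,
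$$v(J)\le L^2|J|\int_JE(X_t-E_JX_t)^2dt\le CL^2|J|^3 .$$
So $q(J)\le CL^2|J|$. Both $e(J)$ and $|J|$ are integrals over $J$ of nonnegative functions. Iterating (3.7) $n$ times therefore gives
$$\operatorname{Var}F=q([0,1])\le C_3\,e\sum_{k<n}2^{-k}+CL^22^{-n}.$$
Hence $\operatorname{Var}F\le2C_3e$.

For general $F\in C^1_b$, let $\Pi_n$ be the orthogonal projection onto functions constant on each interval $[(i-1)/n,i/n)$. Then $F\circ\Pi_n$ is Lipschitz for the $L^1$ norm. It converges to $F$ pointwise and boundedly, together with its gradient. This proves Theorem 2. ∎

## 4. The space $\mathbb D$

**Lemma 6.** *For every $\delta>0$, the gradient on $C^1_b$ is closable from $L^2(P)$ to $L^2(P;H)$.*

*Proof.* Fix a compact interval $I\subset(0,1)$, a $C^2$ function $h$ supported in its interior, and $\eta>0$. Let $\chi\in C_b^1(\mathbb R)$ vanish on $(-\infty,\eta]$ and be positive elsewhere. For $F,G\in C_b^1$ put $\Psi=FG\,\chi(\min_IX)$.

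Condition on the path outside the interior of $I$, and use (2.3) and the Cameron–Martin formula. Note that $\kappa=\nu^2-1/4$. For $|\tau|\,\|h\|_\infty<\eta/2$ we get
$$E\Psi(X+\tau h)=E\Big[\Psi(X)\exp\Big(-\tau\langle h'',X\rangle-\frac{\tau^2}2\|h'\|^2-\frac\kappa2\int_I\big((X-\tau h)^{-2}-X^{-2}\big)\Big)\Big].$$
The map $\tau\mapsto\min_I(X+\tau h)$ is concave and $\|h\|_\infty$-Lipschitz. Taking right derivatives at $0$ gives
$$\big|E[G\,\chi(\min\nolimits_IX)\,\partial_hF]\big|\le C\|F\|_{L^2(P)},$$
with $C$ independent of $F$.

Suppose $F_n\to0$ and $\nabla F_n\to V$ in $L^2$. Then $E[G\chi(\min_IX)\langle V,h\rangle]=0$ for all $G$. So $\langle V,h\rangle=0$ almost surely on $\{\min_IX>\eta\}$. Using countably many $I,h,\eta$, we find that almost surely $V=0$ a.e. on $\{t:X_t>0\}$. This set has full Lebesgue measure almost surely, so $V=0$. ∎

Projection by $\Pi_n$, truncation and mollification show that smooth cylinder functions are dense in $\mathbb D$.

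The same operations approximate any Lipschitz $\Phi$ pointwise by uniformly Lipschitz elements of $C_b^1$. These converge weakly in $\mathbb D$, so $\Phi\in\mathbb D$. The functionals $\Psi(X^2)$ of [1] are bounded and $C^1$ with gradient $O(\|X\|)$, so a cutoff in $\|X\|$ puts them in $\mathbb D$. In both cases, dominated convergence shows that the extension of $\Sigma_r(\cdot|b)$ in Theorem 1(a) agrees with the original definition.

The next proof adapts the approximation scheme of [1].

**Lemma 7.** *$\mathscr S$ is dense in $\mathbb D$.*

*Proof.* Let $\Phi\in C_b^1$. Put $R_nX=(\Pi_n(X^2)+1/n)^{1/2}$ and $\Phi_n=\Phi\circ R_n$. Then
$$\nabla\Phi_n(X)=T_n\nabla\Phi(R_nX),\qquad T_ng:=\frac{X}{R_nX}\,\Pi_ng .$$
Each $T_n$ is a contraction of $H$, because
$$\|T_ng\|^2=\int\frac{\Pi_n(X^2)}{(R_nX)^2}(\Pi_ng)^2\le\|g\|^2 .$$
Almost surely, $X$ is continuous and positive a.e., and $R_nX\to X$ uniformly. For continuous $g$ we then have $T_ng\to g$ a.e. Together with $\|T_ng\|\le\|g\|$, this gives convergence in $H$. So $T_n$ tends strongly to the identity. By dominated convergence, $\Phi_n\to\Phi$ in $\mathbb D$.

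Now $\Phi_n=f(x_1,\dots,x_n)$, where $x_i=\int_{(i-1)/n}^{i/n}X^2$ and $f\in C_b^1([0,\infty)^n)$. Since $\|\nabla x_i\|\le2\|X\|\in L^2(P)$, a cutoff reduces us to compactly supported $f$. Then $f(x)=g(e^{-x_1},\dots,e^{-x_n})$ with $g\in C^1([0,1]^n)$. Approximating $g$ in $C^1$ by polynomials gives elements of $\mathscr S$ that converge in $\mathbb D$. ∎

## 5. Proof of Theorem 1

We show that both sides of (IbP) are continuous on $\mathbb D$. A density argument of this kind was used in the Gaussian setting in [7]. Constants may now depend on $\delta,a,a',K$.

### A decomposition into scales around $r$

Choose $\varepsilon_0\in(0,1)$ with $\varepsilon_0^2<\operatorname{dist}(K,\{0,1\})$. For $r\in K$ set
$$\varepsilon_n=2^{-n}\varepsilon_0,\qquad J_n=[r-\varepsilon_n^2,r+\varepsilon_n^2].$$
For $\Phi\in\mathbb D$, put $D_0=E_{J_0}\Phi$, and $D_n=E_{J_n}\Phi-E_{J_{n-1}}\Phi$ for $n\ge1$. Define
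$$\alpha_0(r)=\|\Phi\|_{L^2(P)},\qquad \alpha_n(r)=\varepsilon_n^2\big(E\|\nabla\Phi\|^2_{L^2(J_{n-1})}\big)^{1/2}\quad(n\ge1).$$
For $n\ge1$ we have $D_n=E_{J_n}(\Phi-E_{J_{n-1}}\Phi)$. Theorem 2, applied to the conditional bridge on $J_{n-1}$, gives $\|D_n\|_{L^2(P)}\le C\alpha_n(r)$. This holds first on $C^1_b$ and then on $\mathbb D$ by density. The bound is clear for $n=0$. Moreover,
$$\sup_{r\in K}\alpha_n(r)\le C\varepsilon_n^2\|\Phi\|_{\mathbb D},\qquad \|\alpha_n\|_{L^2(K)}\le C\varepsilon_n^3\|\Phi\|_{\mathbb D}.\tag{5.1}$$
The extra factor $\varepsilon_n$ in the second bound comes from Fubini's theorem.

### Each scale contributes an even entire function

Write $\varepsilon=\varepsilon_n$. For $z\in\mathbb C$ define
$$k_n(z)=\frac{p_{\varepsilon^2}(X_{r-\varepsilon^2},z)\,p_{\varepsilon^2}(z,X_{r+\varepsilon^2})}{p_{2\varepsilon^2}(X_{r-\varepsilon^2},X_{r+\varepsilon^2})}.$$
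If $D$ is bounded and depends only on the path outside the interior of $J_n$, the Markov property gives
$$\Sigma_r(D|b)=E[D\,k_n(b)],\qquad b\ge0.\tag{5.2}$$
In particular $Ek_n(b)=\sigma_r(b)$. By (2.2), this is bounded on $K\times[0,\infty)$.

The function $b^{\delta-1}k_n(b)$ is the density of the midpoint of a bridge on $J_n$. By Lemma 4 it is at most $C/\varepsilon$ for $b\ge\varepsilon$.

Also, $e^{z^2/\varepsilon^2}k_n(z)$ is a power series in $z^2$ with nonnegative coefficients. Hence $k_n(b)\le Ck_n(\varepsilon)$ for $0\le b\le\varepsilon$, and
$$|k_n(z)|\le e^{2(\operatorname{Im}z)^2/\varepsilon^2}k_n(|z|).$$
Thus $k_n(b)\le C\varepsilon^{-1}(b+\varepsilon)^{1-\delta}$ for all $b\ge0$. Since $Ek_n(b)\le C$, we obtain
$$E|k_n(z)|^2\le C\varepsilon^{-1}(|z|+\varepsilon)^{1-\delta}\qquad(|\operatorname{Im}z|\le\varepsilon).$$

So $S_{n,r}(z):=E[D_nk_n(z)]$ is even and entire. Apply Cauchy–Schwarz, and then Cauchy's estimate on circles of radius $\varepsilon_n/2$. For $0\le i\le4$ and $b\ge0$ this gives
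$$|S_{n,r}^{(i)}(b)|\le C\alpha_n(r)\,\varepsilon_n^{-i-1/2}(b+\varepsilon_n)^{(1-\delta)/2}.\tag{5.3}$$
Since $\varepsilon_n(1+b)\le b+\varepsilon_n\le1+b$, it follows that
$$|S_{n,r}^{(i)}(b)|\le C\alpha_n(r)\,\varepsilon_n^{-i-(\delta\vee1)/2}(1+b)^{(1-\delta)/2}.\tag{5.4}$$

### Proof of (a)

Let $\Phi\in C_b^1$. The second moment bound in Lemma 4 gives
$$|E_{J_n}\Phi-\Phi|\le C_\Phi\,\varepsilon_n(1+\|X\|_\infty)$$
at every continuous nonnegative path. By (5.2) and dominated convergence,
$$\Sigma_r(\Phi|b)=\sum_{n\ge0}S_{n,r}(b).\tag{5.5}$$
The first bound in (5.1), together with (5.4) for $i=0$, gives
$$|\Sigma_r(\Phi|b)|\le C(1+b)^{(1-\delta)/2}\|\Phi\|_{\mathbb D}.\tag{5.6}$$
So $\Sigma_r(\cdot|b)$ extends to $\mathbb D$, and (5.5) and (5.6) remain valid there. The same bounds show that (5.5) converges in $\mathbb D^*$, locally uniformly in $b$.

The second bound in (5.1) gives
$$\sum_n\|\alpha_n\|_{L^2(K)}\,\varepsilon_n^{-i-(\delta\vee1)/2}\le C\|\Phi\|_{\mathbb D}\qquad\text{if } i\le1,\text{ or if } i=2\text{ and }\delta<2.\tag{5.7}$$
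For these $i$ and almost every $r\in K$, the series (5.5) differentiated $i$ times therefore converges locally uniformly in $b$. Each $S_{n,r}$ is even, so the first derivative vanishes at $0$. Since $K$ is arbitrary, (a) follows.

### Proof of (b)

Let $N=0$, or let $N=2$ and $\delta<2$. If $\varepsilon_n\ge b$, then evenness, Taylor's theorem and (5.3) give
$$|\mathcal T_b^NS_{n,r}|\le C\alpha_n(r)\,b^{N+2}\varepsilon_n^{-N-2-\delta/2}.$$
If $\varepsilon_n<b$, bounding each term separately by (5.3) gives
$$|\mathcal T_b^NS_{n,r}|\le C\alpha_n(r)\big(\varepsilon_n^{-1/2}b^{(1-\delta)/2}+b^N\varepsilon_n^{-N-\delta/2}\big).$$
By (5.1), the $L^2(K)$ norm of $\mathcal T^N_b\Sigma_r(\Phi|\cdot)$ is at most $C\|\Phi\|_{\mathbb D}$ times
$$b^{N+2}\sum_{\varepsilon_n\ge b}\varepsilon_n^{1-N-\delta/2}+b^{(1-\delta)/2}\sum_{\varepsilon_n<b}\varepsilon_n^{5/2}+b^N\sum_{\varepsilon_n<b}\varepsilon_n^{3-N-\delta/2}.$$
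The last two terms are $O(b^{3-\delta/2})$, because $3-N-\delta/2>0$. The first term is $O(b^{3-\delta/2})$ if $N=2$ or $\delta>2$. For $N=0$ it is $O(b^2\log(e/b))$ if $\delta=2$, and $O(b^2)$ if $\delta<2$. This proves (b).

### Proof of (c)

Take $K\supset\operatorname{supp}h$. We check that the right side of (IbP) converges absolutely and is bounded by $C_h\|\Phi\|_{\mathbb D}$.

For $\delta<2$, (5.4) and (5.7) give
$$\|\partial_b^2\Sigma_r(\Phi|0)\|_{L^2(K)}\le C\|\Phi\|_{\mathbb D}.\tag{5.8}$$
This settles the case $\delta=1$.

Let $\delta\ne1$. On $b\le1$, part (b) bounds the $L^2(K)$ norm of the integrand by $C\|\Phi\|_{\mathbb D}$ times

- $b^{\delta-4}b^{3-\delta/2}=b^{\delta/2-1}$, if $\delta<1$ or $\delta>2$;
- $b^{\delta-2}\log(e/b)$, if $1<\delta\le2$.

Both functions are integrable at $0$. On $b\ge1$, (5.6) and (5.8) give the bound $b^{(\delta-7)/2}+b^{\delta-4}$, with an additional term $b^{\delta-2}$ when $\delta<1$. These are integrable at infinity.

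The left side of (IbP) is also continuous on $\mathbb D$. The two sides agree on $\mathscr S$ by Theorem 0, and hence on $\mathbb D$ by Lemma 7. ∎

## 6. Optimality

**Proposition 8.** *Let $\delta\in(0,3)$ and $a=a'=0$.*

*(i) Let $K\subset(0,1)$ be a compact interval of positive length. Take $N=2$ if $\delta<2$, and $N=0$ otherwise. Then*
$$\limsup_{b\downarrow0}\ b^{\delta/2-3}\sup_{\Phi\in C_b^1,\ \|\Phi\|_{\mathbb D}\le1}\|\mathcal T_b^N\Sigma_r(\Phi|\cdot)\|_{L^2(K,dr)}>0 .$$

*(ii) For every $r\in(0,1)$ there is $\Phi\in C_b^1$ such that $b^{-2}\,\mathcal T^0_b\Sigma_r(\Phi|\cdot)\to+\infty$ as $b\downarrow0$.*

*Proof.* (i) Choose $\psi\in C_c^\infty(\frac12,1)$, not identically zero, with $\int\psi(x)x^{\delta-1}dx=0$. Put $g=\frac12\psi''+\frac{\delta-1}{2x}\psi'$. Integration by parts gives
$$\int g(x)x^{\delta-1}dx=\int g(x)x^{\delta+1}dx=0 .$$
The functional $\Phi_\varepsilon=\int_Kg(X_t/\varepsilon)\,dt$ lies in $C_b^1$, and $\|\Phi_\varepsilon\|_{\mathbb D}\le C\varepsilon^{\delta/2-1}$.

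Write $K=[t_0,t_1]$, and let $B$ be the Brownian motion driving the bridge. Since $\psi$ vanishes near $0$, Itô's formula gives
$$\Phi_\varepsilon=\varepsilon^2\big[\psi(X_t/\varepsilon)\big]_{t_0}^{t_1}-\varepsilon\int_K\psi'(X_t/\varepsilon)\,dB_t+\varepsilon\int_K\psi'(X_t/\varepsilon)\frac{X_t}{1-t}\,dt .$$
The middle term has $L^2$ norm of exact order $\varepsilon^{1+\delta/2}$. The other two have norm $O(\varepsilon^{2+\delta/2})$.

Let $\omega(b)$ be the supremum in the statement. For small $\varepsilon$, the two vanishing moments of $g$ give
$$c\,\varepsilon^{2+\delta}\le E\Phi_\varepsilon^2=\int_K\int_0^\infty g(b/\varepsilon)\,b^{\delta-1}\,\mathcal T_b^N\Sigma_r(\Phi_\varepsilon|\cdot)\,db\,dr\le C\varepsilon^{3\delta/2-1}\sup_{\varepsilon/2\le b\le\varepsilon}\omega(b).$$
This proves (i).

(ii) Define
$$\varphi(t)=\frac{\mathbf 1_{\{t>r\}}}{\sqrt{t-r}\,\log(e/(t-r))},\qquad \Phi(X)=\langle\varphi,X\rangle\, e^{-\|X\|^2/2}.$$
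Then $\varphi\in H$, so $\Phi\in C_b^1$. The weight $\exp(-\frac12\int X^2)$ replaces (2.2) by the kernel [10, Chapter XI, §3]
$$(\sinh t)^{-\delta/2}\,e^{-(x^2+y^2)\coth(t)/2}\;i_\nu(xy/\sinh t).$$
Hence $Z(b):=\Sigma_r(e^{-\|X\|^2/2}|b)$ equals $Z(0)e^{-cb^2}$ for some $c$. The same kernel gives
$$\frac{\Sigma_r(\Phi|b)}{Z(b)}=\int_r^1\varphi(t)\,s_t\;m\Big(\frac{b\,s_t}{\sinh(t-r)}\Big)dt,\qquad s_t^{-2}=\coth(t-r)+\coth(1-t).$$
Here $m(x)$ is the mean of the density proportional to $y^{\delta-1}e^{-y^2/2}i_\nu(xy)$.

Since $i_\nu$ is increasing, $m\ge m(0)$. Also $m(x)-m(0)\sim c'x^2$ as $x\to0$, where $c'$ is a positive multiple of $\operatorname{Cov}(\chi_\delta,\chi_\delta^2)>0$. By Fatou's lemma,
$$\liminf_{b\downarrow0}b^{-2}\Big(\frac{\Sigma_r(\Phi|b)}{Z(b)}-\frac{\Sigma_r(\Phi|0)}{Z(0)}\Big)\ge c'\int_r^1\frac{\varphi(t)\,s_t^3}{\sinh^2(t-r)}\,dt .$$
The integral is infinite, because $s_t\sim\sqrt{t-r}$ as $t\downarrow r$. Since $Z(b)-Z(0)=O(b^2)$, this proves (ii). ∎

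## 7. Proof of Theorem 3

### The diffusion

By Lemma 6 and the chain rule, $(\mathcal E,\mathbb D)$ is a local Dirichlet form on $L^2(H_+,P)$, with $1\in\mathbb D$ and $\mathcal E(1,1)=0$. The continuous functions $C_b^1$ are dense in $\mathbb D$ and contain a countable family separating points. For quasi-regularity it remains to find compact sets whose complements have small capacity.

Let $(e_k)$ be an orthonormal basis of $H$. Since $E\|X\|^2<\infty$, there are $1\le\lambda_k\uparrow\infty$ with $\sum\lambda_k^2E\langle X,e_k\rangle^2<\infty$. The function
$$V(x)=\Big(1+\sum_k\lambda_k\langle x,e_k\rangle^2\Big)^{1/2}$$
has compact sublevel sets. Its finite-sum approximations are bounded in $\mathbb D$ and converge in $L^2(P)$, so $V\in\mathbb D$. The functions $(V-n)^+\wedge1$ equal $1$ off the compact set $\{V\le n+1\}$, and they tend to $0$ in $\mathbb D$.

The form is therefore quasi-regular. By [15, Chapters IV and V] it is associated with a conservative $P$-reversible diffusion $u$. The spectral gap is Theorem 2.

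From now on $u$ is stationary. Almost surely, $u_s$ is a continuous function for almost every $s$, so the left side in part (a) is well defined.

### Time integrals of elements of $\mathbb D^*$

We use the Fukushima and Lyons–Zheng decompositions [16, Chapter 5]. They hold for quasi-regular forms by [15, Chapter VI].

For $G\in\mathbb D$, taken quasi-continuous,
$$G(u_t)-G(u_0)=M^G_t+N^G_t .$$
Here $M^G$ is a continuous martingale with bracket $\int_0^t\|\nabla G\|^2(u_s)ds$, and $N^G$ is continuous with zero energy. Let $\widehat M^G$ be the corresponding martingale of the process reversed at time $T$. Then
$$2N^G_t=-M_t^G-(\widehat M^G_T-\widehat M^G_{T-t}).$$
Doob's inequality gives $\|N^G\|_{\mathbb B_T}\le C_T\|G\|_{\mathbb D}$.

For $\Lambda\in\mathbb D^*$, let $G\in\mathbb D$ be the solution of $\mathcal E(G,\Phi)+E[G\Phi]=\Lambda(\Phi)$ for all $\Phi\in\mathbb D$. Define
$$\mathcal I_t(\Lambda)=\int_0^tG(u_s)\,ds-N_t^G .$$
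Then $\mathcal I:\mathbb D^*\to\mathbb B_T$ is linear and bounded. For $g\in L^2(P)$ and $F\in\mathbb D$,
$$\mathcal I_t(E[g\,\cdot\,])=\int_0^tg(u_s)\,ds,\qquad \mathcal I(\mathcal E(F,\cdot))=-N^F.\tag{7.1}$$
For the first identity, note that $G$ then lies in the domain of the generator, which maps it to $G-g$. So $N^G_t=\int_0^t(G-g)(u_s)ds$. The second identity follows from the first and the definition of $\mathcal I$.

### Proof of (a)

Define
$$\ell^b_{\cdot,r}=\mathcal I(\Sigma_r(\cdot|b)).$$
Each term of (5.5) is weakly holomorphic in $b$, and hence holomorphic with values in the complexification of $\mathbb D^*$. The series converges locally uniformly in $b\ge0$, so $b\mapsto\Sigma_r(\cdot|b)\in\mathbb D^*$ is continuous. Testing on $C_b^1$ shows that
$$\int_0^\infty\varphi(b)\,\Sigma_r(\cdot|b)\,b^{\delta-1}db=E[\varphi(X_r)\,\cdot\,]\quad\text{in }\mathbb D^* .$$
Applying $\mathcal I$ gives the occupation formula. Letting $\varphi\ge0$ concentrate near $b$ exhibits $\ell^b_{\cdot,r}$ as a limit in $\mathbb B_T$ of nondecreasing processes. So it is nondecreasing.

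### Proof of (b)

Put
$$\Lambda_h(b)=\int_0^1h(r)\,\Sigma_r(\cdot|b)\,dr .$$
The integrand is weakly measurable in the separable space $\mathbb D^*$, and it is bounded by (5.6). So this is a Bochner integral, and $L^b(h)=\mathcal I(\Lambda_h(b))$.

Integrate (5.5) against $h$. By (5.4) and (5.7), the resulting series can be differentiated term by term in $\mathbb D^*$ once, and twice if $\delta<2$, with locally uniform convergence. Its terms are even in $b$. Applying $\mathcal I$ proves (b).

### Proof of (c)

For $h\in H$ put $F_h=\langle h,\cdot\rangle\in\mathbb D$ and $W(h)=M^{F_h}$. The map $h\mapsto W(h)$ is linear, and $W(h)$ has bracket $t\|h\|^2$. By Lévy's theorem, $W$ is a cylindrical Wiener process.

Let $h\in C_c^2(0,1)$. The bounds in the proof of Theorem 1(c) are uniform over the unit ball of $\mathbb D$. So $\mathcal R_\delta\Lambda_h$ is well defined in $\mathbb D^*$, as a Bochner integral when $\delta\ne1$. Theorem 1(c) says that
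$$2\,\mathcal E(F_h,\cdot)=-E[\langle h'',X\rangle\,\cdot\,]-\mathcal R_\delta\Lambda_h\quad\text{in }\mathbb D^* .$$
The bounded operator $\mathcal I$ commutes with $\mathcal R_\delta$. By (7.1),
$$N_t^{F_h}=\frac12\int_0^t\langle h'',u_s\rangle\,ds+\frac12\,\mathcal R_\delta L_t^{\cdot}(h).$$
Adding $M^{F_h}=W(h)$ gives (c). ∎

## References

1. H. Elad Altman, *Taylor estimates for the laws of pinned Bessel bridges, and integration by parts*, arXiv:2204.03904.
2. H. Elad Altman and L. Zambotti, *Bessel SPDEs and renormalised local times*, Probab. Theory Related Fields 176 (2020), 757–807.
3. H. Elad Altman, *Bessel SPDEs with general Dirichlet boundary conditions*, Electron. J. Probab. 26 (2021), 1–36.
4. H. Elad Altman, *Integration by parts formulae for the laws of Bessel bridges via hypergeometric functions*, Electron. Commun. Probab. 25 (2020), no. 46.
5. L. Zambotti, *Integration by parts formulae on convex sets of paths and applications to SPDEs with reflection*, Probab. Theory Related Fields 123 (2002), 579–600.
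6. L. Zambotti, *Integration by parts on δ-Bessel bridges, δ>3, and related SPDEs*, Ann. Probab. 31 (2003), 323–348.
7. L. Zambotti, *Integration by parts on the law of the reflecting Brownian motion*, J. Funct. Anal. 223 (2005), 147–178.
8. M. Grothaus and R. Voßhall, *Integration by parts on the law of the modulus of the Brownian bridge*, arXiv:1609.02438.
9. M. Grothaus and N. Renner, *On Skorokhod problems for reflected and singular stochastic heat equations*, arXiv:2606.11951.
10. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
11. H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976), 366–389.
12. D. Feyel and A. S. Üstünel, *The notion of convexity and concavity on Wiener space*, J. Funct. Anal. 176 (2000), 400–428.
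13. P. Diaconis and D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991), 36–61.
14. F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, in Lecture Notes in Math. 1717, Springer, 1999.
15. Z.-M. Ma and M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.
16. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
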